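\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GLP}{\mathsf{GLP}}
\newcommand{\res}{\upharpoonright}
\newcommand{\ez}{\varepsilon_0}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\renewcommand{\S}{\mathbb S}
\renewcommand{\L}{\mathbb L}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Col}{Col}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

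\begin{document}

\title{Derived topologies and provability logic on $\aleph_{\varepsilon_0}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, relative to supercompact cardinals, that Japaridze's provability logic $\GLP$ can be complete for the derived topologies on the ordinal $\aleph_{\ez}$. No smaller ordinal can have this property. In the same model, each fragment with the first two, three, or more modalities is complete on the least ordinal that ZFC allows: $\aleph_\omega$ for the order and club topologies, $\aleph_{\omega^\omega}$ when the Mahlo topology is added, and so on. In particular, the completeness of $\GLP$ for the derived topologies is consistent with the absence of inaccessible cardinals. The proof combines all finite levels of Bagaria's simultaneous stationary reflection at successors of singular cardinals with square-like partitions at every regular cardinal.
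\end{abstract}

\maketitle

\section{Introduction}

Let $\tau_0$ be the order topology on the ordinals. Given $\tau_n$, write $d_n(A)$ for the set of $\tau_n$-limit points of $A$, and let $\tau_{n+1}$ be generated by $\tau_n$ and all sets $d_n(A)$. These are the \emph{derived topologies}. The first is the club topology: $\alpha\in d_1(A)$ exactly when $\cf\alpha>\omega$ and $A$ is stationary in $\alpha$. The second is the Mahlo topology, whose non-isolated points are the ordinals of uncountable cofinality in which any two stationary sets reflect simultaneously. Bagaria \cite{Bag} characterized every $d_n$ by an iterated form of this reflection property, called $n$-s-stationarity. Cody, Lambie-Hanson and Zhang \cite{CLZ} developed a two-cardinal version of the theory, and asked how far the reflection properties can be separated from the large cardinal notions that imply them.

The derived topologies arose as a semantics for Japaridze's provability logic $\GLP$, which has a modality $[n]$ for each $n<\omega$; see \cite{BG2}. One interprets formulas as subsets of an ordinal $\Omega$, reading $\langle n\rangle=\neg[n]\neg$ as $d_n$. Theorems of $\GLP$ are always valid, and $\GLP$ is \emph{complete on $\Omega$} if they are the only valid formulas. Let $\GLP_{n+1}$ be the fragment in the modalities $[0],\dots,[n]$. Abashidze and Blass proved that $\GLP_1$ is complete on $\omega^\omega$ (see \cite{Bla}). Assuming $\square_{\aleph_k}$ for all $k<\omega$, Blass \cite{Bla} proved a completeness theorem for the club topology on $\aleph_\omega$, and Beklemishev \cite{Bek2} showed that $\GLP_2$ is complete on $\aleph_\omega$. Beklemishev and Gabelaia \cite{BG1} proved the completeness of the whole of $\GLP$ for a different, noncanonical, sequence of topologies on $\ez$.

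Work on the higher derived topologies has mostly taken place at inaccessible cardinals. In $L$, a regular cardinal is non-isolated in $\tau_{n+1}$, for $n\geq1$, exactly when it is $\Pi^1_n$-indescribable \cite{BMS,Bag}. Higher reflection was separated from indescribability in \cite{BMM,BZ}, at cardinals which are still weakly inaccessible. Recently Golshani \cite{Gol} obtained completeness theorems for the higher derived topologies, both unimodal and polymodal, by cofinality preserving forcing over a model with measurable cardinals of high Mitchell order. On the other hand, Magidor \cite{Mag2} showed that $\aleph_{\omega+1}$ can be non-isolated in $\tau_2$. This suggests the following question. Do the theorems of Blass and Beklemishev on $\aleph_\omega$ have an analogue for the higher topologies? Specifically:
\begin{itemize}
\item can $\GLP$, or even $\GLP_3$, be complete on an ordinal below the first inaccessible cardinal?
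\item if so, how small can that ordinal be?
\end{itemize}

We answer both parts. Put $t_1=\omega$ and $t_{n+1}=\omega^{t_n}$, so that $\sup_nt_n=\ez$. In ZFC, the logic $\GLP_{n+1}$ is incomplete on every ordinal below $\aleph_{t_n}$ (Proposition \ref{lower}). We show (see Theorem \ref{main}) that, relative to supercompact cardinals, there is a single model in which \emph{$\GLP_{n+1}$ is complete on $\aleph_{t_n}$ for every $n\geq1$, and $\GLP$ is complete on $\aleph_{\ez}$}.

The problem makes two opposing demands. The higher topologies must have limit points at successors of singular cardinals, which requires strong reflection. Formulas involving $[1]$ require partitions of those same cardinals whose pieces never reflect together in small cofinalities and always do so in large ones. Section \ref{ranks} isolates three properties which express these demands, and Section \ref{criterion} derives completeness from them. Sections \ref{forcing}--\ref{filters} force the three properties.

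Several ideas are borrowed. Section \ref{criterion} uses Beklemishev's Kripke semantics \cite{Bek1}, and adapts the morphisms and products of \cite{BG1}. The maximal filters of Section \ref{filters} are modelled on the $\ell$-maximal topologies of \cite{BG1}. The source of reflection is Magidor's collapse of a sequence of supercompact cardinals \cite{Mag2}. Adding sets with restricted reflection follows Mekler and Shelah \cite{MS} and \cite{BMM}. Threading a generic scale, and killing the stationary sets which no thread preserves, follows Cummings, Foreman and Magidor \cite{CFM1}; the transfer of square-like structure along a scale appears in \cite{CFM2}. The main new steps are the openness of the sets of good reflection points (Lemma \ref{open}) and the generic gluing of local neighborhoods (Lemma \ref{rich}).

\section{Ranks in the derived topologies}\label{ranks}

Each $\tau_n$ is scattered and $T_1$. The set $d_n(A)$ is $\tau_n$-closed and $\tau_{n+1}$-open, and $d_{n+1}(A)\subseteq d_n(A)$. The sets $O\cap d_n(A_1)\cap\dots\cap d_n(A_p)$ with $O\in\tau_n$ form a base for $\tau_{n+1}$. A \emph{punctured neighborhood} of $\alpha$ is a set $Z\subseteq\alpha$ such that $Z\cup\{\alpha\}$ is a neighborhood of $\alpha$.

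The passage from $\tau_n$ to $\tau_{n+1}$ commutes with restriction to open sets. Hence a $\tau_m$-homeomorphism between $\tau_m$-open sets is a $\tau_n$-homeomorphism for all $n\geq m$. If $\mu=\cf\delta>\omega$, a \emph{ladder} on $\delta$ is an increasing, continuous, cofinal map $e:\mu\to\delta$ which fixes $0$ and sends successors to successors. Setting $e(\mu)=\delta$ makes $e$ a $\tau_1$-homeomorphism of $\mu+1$ onto a $\tau_1$-open set. We use ladders to transfer statements between $\mu$ and $\delta$. Also, ${<}\kappa$-distributive forcing does not change the topologies below $\kappa$.

Let $\rho_n(\alpha)$ be the Cantor--Bendixson rank of $\alpha$ in $\tau_n$. Then $\alpha$ has a punctured $\tau_n$-neighborhood on which $\rho_n<\rho_n(\alpha)$, and $\alpha$ is a $\tau_n$-limit of points of each smaller rank. The set $\{\rho_n\leq\beta\}$ is $\tau_n$-open, and $\{\rho_n>\beta\}=d_n(\{\rho_n\geq\beta\})$ is $\tau_{n+1}$-open. Put $\ell(0)=0$ and $\ell(\gamma+\omega^\beta)=\beta$, so that $\rho_0=\ell$. Let $\mu_0=\omega,\mu_1=\omega_1,\dots$ enumerate the infinite regular cardinals. For $\alpha<\aleph_{\ez}$ we have $\rho_1(\alpha)=0$ if $\cf\alpha\leq\omega$, and otherwise $\rho_1(\alpha)=j$ where $\cf\alpha=\mu_j$.

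The next inequality goes back to \cite{BG1}.

\begin{lemma}\label{log}
For all $n$ and $\alpha$, $\rho_{n+1}(\alpha)\leq\ell(\rho_n(\alpha))$.
\end{lemma}

\begin{proof}
Use induction on $\alpha$. The case $\rho_n(\alpha)=0$ is clear. If $\rho_n(\alpha)=\gamma+\omega^\beta$, then $\gamma<\rho_n<\gamma+\omega^\beta$ on a punctured $\tau_{n+1}$-neighborhood of $\alpha$. There $\rho_{n+1}\leq\ell\circ\rho_n<\beta$.
\end{proof}

\begin{proposition}\label{lower}
If $n\geq1$ and $\Omega<\aleph_{t_n}$, then $\GLP_{n+1}$ is not complete on $\Omega$.
\end{proposition}

\begin{proof}
On $\Omega$ the function $\rho_1$ is bounded below $t_n$. By Lemma \ref{log}, $\rho_2$ is bounded below $t_{n-1}$, and so on. Thus $\rho_n$ is bounded below $\omega$, and $[n]^k\bot$ is valid for some $k$. This formula is not a theorem of $\GLP$.
\end{proof}

We will force the following statements, in which all points range over $\aleph_{\ez}$.
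\begin{enumerate}
\item[(A)] $\rho_{n+1}=\ell\circ\rho_n$ for all $n\geq1$.
\item[(B)] If $n\geq2$, $\rho_n(\alpha)$ is a successor ordinal and $Y$ is an unbounded subset of $\rho_{n-1}(\alpha)$, then $\alpha\in d_n(\rho_{n-1}^{-1}Y)$.
\item[(C)] Let $j_1,\dots,j_r<\ez$ have maximum $\beta$. Then $\{\rho_1\leq\beta\}$ has a partition into $\tau_1$-open sets $O_l\subseteq\{\rho_1\leq j_l\}$, $1\leq l\leq r$, such that each $O_l\cap\{\rho_1=j_l\}$ is stationary in every $\alpha$ with $\rho_1(\alpha)>\beta$.
\end{enumerate}
Let $\rho_{-1}$ be the identity. Then $\rho_0=\ell\circ\rho_{-1}$, and (B) holds for $n=0$ in ZFC.

\section{A criterion for completeness}\label{criterion}

Fix $N\geq1$. We define finite rooted structures called \emph{$k$-trees}, with relations $R_k,\dots,R_N$. An $(N+1)$-tree is a single point. For $k\leq N$, a $k$-tree $T=(\Sigma;T_1,\dots,T_r)$ is the disjoint union of a $(k+1)$-tree $\Sigma$ and $k$-trees $T_1,\dots,T_r$, where $r\geq0$. It carries the relations of its parts, and in addition $xR_ky$ whenever $x\in\Sigma$ and $y\in T_1\cup\dots\cup T_r$. Its root is the root of $\Sigma$. Every other point is an $R_n$-successor of the root for some $n\geq k$.

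For $x\in\Sigma$ put $U_k(x)=T\setminus\{\text{root}\}$. The remaining sets $U_n(x)$, for $x\in T$ and $k\leq n\leq N$, are inherited from the parts. By induction, for each $x$ and $n$ there is a $w$ such that
\begin{equation}\label{U}
R_n(w)=R_n(x)\quad\text{and}\quad U_n(x)=\textstyle\bigcup_{n\leq m\leq N}R_m(w).
\end{equation}
The $0$-trees are the finite $J_N$-trees of \cite{BG1}. We need the following form of Beklemishev's theorem.

\begin{fact}[\cite{Bek1}; see also \cite{BG1}]\label{kripke}
Suppose $\varphi$ uses only $[0],\dots,[N]$ and is not a theorem of $\GLP$. There is a $0$-tree with a valuation such that $\varphi$ fails at the root, and $[n]\psi\to[m]\psi$ holds everywhere whenever $[n]\psi$ is a subformula of $\varphi$ and $n<m\leq N$.
\end{fact}

\begin{definition}
Let $T$ be a $k$-tree and let $X$ be $\tau_k$-open. A map $f:X\to T$ is a \emph{$k$-labelling} if for all $\alpha\in X$ and $k\leq n\leq N$:
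\begin{enumerate}
\item $\alpha\in d_n(f^{-1}\{y\})$ for every $y\in R_n(f(\alpha))$;
\item some punctured $\tau_n$-neighborhood of $\alpha$ is mapped into $U_n(f(\alpha))$.
\end{enumerate}
\end{definition}

Both conditions are local. A point labelled by the root lies in the $\tau_k$-closure of every $f^{-1}\{y\}$. So to see that every label of $T$ accumulates at a point, it is enough to check this for the root. Call $y$ \emph{terminal} if it has no successors in any relation. A $\tau_k$-isolated point may be given any terminal label.

\begin{lemma}\label{label}
Assume {\rm(A)--(C)}, and let $T$ be a $k$-tree. There are $\gamma\geq1$ and $g:[1,\gamma]\to T$, taking the root as a value exactly at $\gamma$, with the following property. For every $\beta$, the map
\[\alpha\mapsto g(\xi),\qquad\text{where }\rho_{k-1}(\alpha)=\beta+\xi,\]
is a $k$-labelling of $X=\{\alpha<\aleph_{\ez}\mid\beta<\rho_{k-1}(\alpha)\leq\beta+\gamma\}$. Moreover $\gamma<t_{N+2-k}$ if $k\geq2$, and $\gamma<\aleph_{t_N}$ if $k\leq1$.
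\end{lemma}

\begin{proof}
If $T$ is a single point, take $\gamma=1$; for $k\leq N$ all points of $X$ are then $\tau_k$-isolated. Otherwise write $T=(\Sigma;T_1,\dots,T_r)$. We use downward induction on $k$ and induction on the size of $T$. Let $\gamma_\Sigma,g_\Sigma$ be given for $\Sigma$.

\emph{Suppose $k\neq1$.} If $r\geq1$, let $h:[1,\Delta]\to T$ be the concatenation of the maps given for $T_1,\dots,T_r$. If $r=0$, let $\Delta=1$ and let $h(1)$ be a terminal point of $\Sigma$, which is not the root. Put $\gamma=\Delta\cdot\omega^{\gamma_\Sigma}$ and define
\[g(\Delta\cdot\zeta+\xi)=h(\xi)\quad(1\leq\xi\leq\Delta),\qquad g(\Delta\cdot\zeta)=g_\Sigma(\ell(\zeta))\quad(\zeta\text{ a limit}).\]
The bound on $\gamma$ is immediate. Let $f$ be the induced map on $X$. A point labelled by the first clause either lies in a $\tau_k$-open set on which $f$ is a labelling into some $T_l$, or is $\tau_k$-isolated and has a terminal label. The conditions hold at such points.

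Let $\delta$ be the leading exponent of $\Delta$. By (A), the remaining points form the $\tau_{k+1}$-open set $X'=X\cap\{\rho_k>\delta\}$, and there $f(\alpha)=g_\Sigma(\xi)$ where $\rho_k(\alpha)=\delta+\xi$. So the conditions for $n>k$ hold on $X'$. Condition (2) for $n=k$ holds because the root is used only at points of the largest $\tau_k$-rank.

It remains to show that the root of each $T_l$ accumulates in $\tau_k$ at each $\alpha\in X'$. The values of $\rho_{k-1}$ which receive this label are unbounded in $\rho_{k-1}(\alpha)$. If $\rho_k(\alpha)$ is a successor, apply (B). Otherwise $\alpha$ is a $\tau_k$-limit of points of $X'$ of rank $\delta+1$, and we apply (B) at those points.

\emph{Suppose $k=1$.} We first construct, by induction on the size of a $1$-tree $T$, an ordinal $j_T<t_N$ and a $1$-labelling $f_T$ of $\{\rho_1\leq j_T\}$ which uses the root exactly on $\{\rho_1=j_T\}$. For a single point take $j_T=0$. Otherwise let $\beta'=\max_lj_{T_l}$, with $\beta'=0$ if $r=0$, and put $j_T=\beta'+\gamma_\Sigma$. On $\{\beta'<\rho_1\leq j_T\}$ use the $2$-labelling induced by $g_\Sigma$. If $r=0$, give the other points a terminal label. If $r\geq1$, apply (C) to the ordinals $j_{T_l}$, and use $f_{T_l}$ on the open set $O_l$. The root of each $T_l$ is then stationary in every point labelled in $\Sigma$, which gives (1) for $n=1$. Condition (2) follows from ranks as before.

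Now take $\gamma=\mu_{j_T}$ and $g=f_T\res[1,\gamma]$. Consider $\alpha=\alpha_0+\omega^{\beta+\xi}\in X$. If $\cf\alpha=\omega$, then $\alpha$ and $\xi$ are both $\tau_1$-isolated, and $g(\xi)$ is terminal. Otherwise $\xi'\mapsto\alpha_0+\omega^{\beta+\xi'}$ is a $\tau_1$-homeomorphism from $[1,\xi]$ onto an open neighborhood of $\alpha$. It carries $g$ to the induced map on $X$, so the conditions hold at $\alpha$.
\end{proof}

\begin{theorem}\label{complete}
Assume {\rm(A)--(C)}. For every $N\geq1$, the logic $\GLP_{N+1}$ is complete on every $\Omega\geq\aleph_{t_N}$.
\end{theorem}

\begin{proof}
Let $\varphi$ and $T$ be as in Fact \ref{kripke}. Lemma \ref{label}, with $k=\beta=0$, gives a $0$-labelling $f$ of an interval $[1,\gamma]\subseteq\Omega$ such that $f(\gamma)$ is the root. Pull the valuation back along $f$. We check that each subformula of $\varphi$ has the same truth value at $\alpha$ as at $f(\alpha)$.

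If $[n]\psi$ fails at $f(\alpha)$, it fails at $\alpha$ by (1). Suppose it holds at $f(\alpha)$, and take $w$ as in \eqref{U}. Then $[n]\psi$ holds at $w$, and hence so does $[m]\psi$ for $n\leq m\leq N$. Thus $\psi$ holds throughout $U_n(f(\alpha))$, and $[n]\psi$ holds at $\alpha$ by (2). It follows that $\varphi$ fails at $\gamma$.
\end{proof}

\section{The forcing}\label{forcing}

Fix an increasing sequence $\langle\kappa_j\mid1\leq j<\ez\rangle$ of supercompact cardinals and an inaccessible $\chi$ above them. After a standard preliminary forcing we may assume GCH. From now on $\mu_0=\omega$, $\mu_1=\omega_1$, $\mu_{j+1}=\kappa_j$ for $j\geq1$, and $\mu_j=(\sup_{i<j}\kappa_i)^+$ for limit $j$. These will become the regular cardinals below $\aleph_{\ez}$, in agreement with Section \ref{ranks}.

A poset is \emph{$\mu$-closed} if decreasing sequences of length less than $\mu$ have lower bounds. It is \emph{$\theta$-strategic} if it is $(\theta+1)$-strategically closed; the letter $\theta$ always denotes a regular cardinal. A set of conditions is \emph{bounded} if some condition forces it to be contained in the generic filter. We use the following standard facts; see \cite{Cum} for background.

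\begin{fact}\label{standard}
\begin{enumerate}
\item If $\theta\leq\mu=\mu^{<\theta}$, then $\theta$-strategic forcing preserves stationary subsets of $\mu^+\cap\cof(\theta)$.
\item If $\mu$ is regular and $\D$ is $\mu$-closed of size at most $2^\mu$, then $\D\times\Col(\mu,2^\mu)$ is equivalent to $\Col(\mu,2^\mu)$.
\item If a transitive model $M$ is closed under ${<}\mu$-sequences and $g\in V$ is $M$-generic, then $M[g]$ is closed under ${<}\mu$-sequences.
\end{enumerate}
\end{fact}

\subsection{The basic posets}

Let $\kappa=\mu_j$. All posets in this subsection are ordered by end-extension. If $X\subseteq\kappa$ consists of limit ordinals, let $\K(X)$ be the poset of nonempty closed bounded subsets of $\kappa$ disjoint from $X$.

For $B\subseteq\kappa$, let $\Q(B)$ consist of the characteristic functions, with domain an ordinal below $\kappa$, of sets $S$ of limit ordinals such that $d_1(S)\subseteq B$. This poset is countably closed. It is $\theta$-strategic for every $\theta<\kappa$, since the second player can maintain a club of zeros.

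For $j\geq2$, fix in the ground model a cofinal set $I_j\subseteq[1,j)$, of order type $1$ if $j$ is a successor and $\omega$ otherwise. A condition in $\S_j$ is a sequence $f=\langle f_k\mid k\in I_j\rangle$ of functions $f_k:\alpha+1\to\mu_k\cdot\omega$, for some $\alpha<\kappa$, such that:
\begin{quote}
every $\delta\leq\alpha$ of uncountable cofinality has a club $c$ such that $f_k$ is strictly increasing and continuous on $c\cup\{\delta\}$ for all sufficiently large $k\in I_j$.
\end{quote}
Let $F^j=\langle F^j_k\mid k\in I_j\rangle$ be the generic object. For $k\in I_j$, the \emph{thread} $\T_{j,k}$ consists of the nonempty closed bounded $c\subseteq\kappa$ on which $F^j_l$ is strictly increasing, continuous and less than $\mu_l$, for all $l\in I_j\setminus k$.

\begin{lemma}\label{scale}
\begin{enumerate}
\item $\S_j$ is $\theta$-strategic for all $\theta<\kappa$, and $F^j$ is defined on all of $\kappa$.
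\item If $j=k+1$ and $\xi<\mu_k\cdot\omega$ is a limit ordinal, then $\{\alpha\mid F^j_k(\alpha)=\xi,\ \cf\alpha=\cf\xi\}$ is stationary in $\kappa$.
\item If $I\subseteq I_j$ is cofinal with minimum $k$, then $\S_j*\prod_{l\in I}\T_{j,l}$ has a dense $\mu_k$-closed subset.
\item The threads and the posets $\K(X)$ are cone homogeneous.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $k\in I_j$ with $\theta\leq\mu_k$. The second player gives the top point of her $\zeta$th move the value $\zeta$ in all coordinates $l\geq k$. Conditions can be concatenated, so this strategy also shows inductively that there are conditions of every successor length. Playing instead along a continuous sequence with limit $\xi$ gives (2).

For (3), use the conditions $(f,\langle c_l\mid l\in I\rangle)$ in which each $\max c_l$ is the top point of $f$. They are dense, since values at a new successor point are arbitrary. At a limit of length less than $\mu_k$, add the supremum $\alpha$ of the top points to every $c_l$, and define $f_l(\alpha)$ by continuity for $l\geq k$. For (4), any two conditions have extensions with the same maximum, and the cones below these are isomorphic.
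\end{proof}

\subsection{The iteration}

We iterate with full support over the \emph{levels} $1\leq j<\ez$. At level $j$, with $\kappa=\mu_j$, we first force with $\S_j$ if $j\geq2$. We then force with an iteration $\L_j$ of length $\kappa_j$ with supports of size less than $\kappa$.

A \emph{stage} is a pair $s=(j,\xi)$ with $\xi\leq\kappa_j$. Stages are ordered lexicographically. The model obtained after $\S_j$ and the first $\xi$ steps of $\L_j$ is $V^s$, and $V^{\leq j}=V^{(j,\kappa_j)}$. For $\xi<\kappa_j$ the step at $s$ depends on the parity of $\xi$.
\begin{itemize}
\item At an even stage we force with $\Q(B_s)\times\Col(\kappa,2^\kappa)$, for some $B_s\subseteq\kappa$. This adds a set $S_s\subseteq\kappa$ and a function $f_s$ with domain $\kappa$.
\item At an odd stage we force with $\K(T_s)$. Here $T_s=\emptyset$ unless $j$ is a limit, in which case $T_s$ is killable in the sense defined below.
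\end{itemize}
The sets $B_s$ and $T_s$ will be chosen in Section \ref{filters}. The entries of a condition in $\L_j$ are taken to be objects of $V^{(j,0)}$ rather than names. Lemma \ref{closure} shows inductively that this loses nothing.

We also need some auxiliary posets. A \emph{coordinate} is either an even stage $s$ of some level $m$, with poset $\K(S_s)$ and \emph{floor} $m$, or a pair $(m,k)$ with $k\in I_m$, with poset $\T_{m,k}$ and floor $k$. The pair $(m,k)$ counts as lying before all stages of level $m$. An \emph{exception set} consists of finitely many even stages and, for each limit $m$, finitely many pairs $(m,k)$.

For a stage $t$, an ordinal $i\geq1$ and an exception set $b$, let $\R^t_{i,b}\in V^t$ be the product of the posets of all coordinates which lie before $t$, have floor greater than $i$, and are not in $b$. The only restriction on supports is that they contain fewer than $\mu_m$ stages of level $m$, for each $m$. These products are cone homogeneous. Increasing $i$ or $b$ gives a factor. If $K$ is generic, $K\res s$ is its restriction to the coordinates before $s$.

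\begin{definition}
Let $s$ have limit level $j$. A set $T\subseteq\mu_j$ of limit ordinals is \emph{killable} in $V^s$ if $\R^s_{i,b}\times\Col(\mu_{i+1},\mu_j)$ forces it to be nonstationary, for all $1\leq i<j$ and all exception sets $b$.
\end{definition}

Write $\mathbb P_{s,t}$ for the forcing leading from $V^s$ to $V^t$.

\begin{lemma}\label{closure}
Let $1\leq i<j$ and let $b$ be an exception set. Suppose that either
\begin{enumerate}
\item[(a)] $s\leq t$ have level $j$, and $b$ contains no stage in $[s,t)$; or
\item[(b)] $s=(i+1,0)$, $t=(j,0)$, and $b$ contains no stages.
\end{enumerate}
Then there is a $\mu_{i+1}$-closed poset $\C\in V^t$ such that $\mathbb P_{s,t}*(\R^t_{i,b}\times\C)$ factors as $\R^s_{i,b}*\E$, where $\E$ is forced to have a dense $\mu_{i+1}$-closed subset.

Moreover, $\L_j$ is ${<}\mu_j$-distributive, no $\R^t_{i,b}$ adds $\mu_i$-sequences, and the iteration after level $i$ adds no $\mu_i$-sequences.
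\end{lemma}

\begin{proof}
We use induction on $j$; the poset $\L_1$ is countably closed.

\emph{Proof of} (b). Here $\R^s_{i,b}$ is trivial. Enlarge each step $\L_m$ or $\S_m$ between $s$ and $t$ by adjoining the factors of $\R^t_{i,b}$ belonging to it and, for $\L_m$, the poset $\C$ from (a). An enlarged step can be presented as a poset of the model in which the original step is taken, because the original step adds no new conditions to the adjoined factors. Let $\E$ be the full support iteration of the enlarged steps.

We show inductively that each initial segment of $\E$ is equivalent to the corresponding original forcing followed by the product of the adjoined factors. Given this, the next step has a dense $\mu_{i+1}$-closed subset, by (a) or Lemma \ref{scale}(3). Hence so does $\E$.

Only limit stages need an argument. Call a condition \emph{plain} if all its entries are names for the original iteration. There are countably many entries, so every condition has an extension which forces each of its entries to equal such a name. Repeat this $\omega$ times within the closed dense set. At each entry, take a name in the original iteration for a lower bound of the resulting sequence, if there is one. By induction on the entries, this gives a plain lower bound. So plain conditions are dense in $\E$.

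It follows that $\E$ projects to the original forcing, which therefore adds no $\mu_i$-sequences. In particular, the countably many components of a condition in the adjoined product have names whose sequence lies in $V^s$. Thus plain conditions are also dense in the original forcing followed by that product. The two orders agree on them, which proves the equivalence. The same argument applies to the inverse limit at $\ez$.

Put $\kappa=\mu_j$. If $j$ is a limit, $\kappa$ is still regular in $V^{(j,0)}$. Indeed, the forcing through any level $i<j$ is small, and the rest adds no $\mu_i$-sequences. Counting names shows that GCH holds there.

\emph{Proof of} (a). Work in $V^{(j,0)}$ and let $\mathbb A_i=\R^{(j,0)}_{i,b}\times\prod_{i<m<j}\Col(\mu_m,\kappa)$. By (b), this adds no $\mu_i$-sequences. Let $\mathbb F^i_\eta$ consist of the triples $x=(y,p,r)$ such that $y\in\mathbb A_i$, $p\in\L_j\res\eta$, and $p$ forces $r$ to be a condition in the product of the $\K(S_\xi)$ for even $\xi<\eta$ outside $b$. For $i\leq k<j$, the poset $\mathbb F^k_\eta$ is a factor of $\mathbb F^i_\eta$.

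Write $s=(j,\eta)$ and $t=(j,\eta')$. We argue by induction on $\eta'$, for all $i$, $b$ and $\eta$ at once. For odd $\xi<\eta'$ and $i\leq k<j$, fix an $\mathbb F^k_\xi$-name $\dot D^k_\xi$ for a club disjoint from $T_\xi$. Let $\mathbb H$ be the poset of partial maps $h:[\eta,\eta')\to[i,j)$ such that $|h^{-1}[i,k]|\leq\mu_k$ for all $k$. It is $\mu_{i+1}$-closed, and $\C$ will be its product with the collapses above.

Call $(x,h)\in\mathbb F^i_{\eta'}\times\mathbb H$ \emph{flat} if for each $\xi\geq\eta$ in the support of $x$:
\begin{itemize}
\item if $\xi$ is even, the $\Q(B_\xi)$-part of $p(\xi)$ has length $\max r(\xi)+1$;
\item if $\xi$ is odd, then $\xi\in\dom h$ and $x\res\xi$ forces $\max p(\xi)\in\dot D^{h(\xi)}_\xi$.
\end{itemize}

Consider a decreasing sequence of length at most $\mu_i$ which is eventually flat at each coordinate, and whose restrictions to $\eta$ are bounded. We build a flat lower bound coordinate by coordinate, taking unions. At an even coordinate where the union has new limit length $\alpha$, the sets $r(\xi)$ give a club in $\alpha$ disjoint from $S_\xi$. We put $\alpha$ into $r(\xi)$ and keep it out of $S_\xi$. At an odd coordinate, the part already built forces the new supremum into $\dot D^{h(\xi)}_\xi$, and hence out of $T_\xi$. Since $T_\xi$ is an $\L_j\res\xi$-name, the $p$-part already forces this. So we may add the supremum.

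Next we show that flat conditions are dense. If $\eta'$ is a successor, make the last coordinate flat and apply induction. If $\cf\eta'\geq\kappa$, supports are bounded. Suppose $\eta'$ is a limit with $\cf\eta'\leq\mu_i$. Pass to an extension by $\mathbb F^i_\eta$ whose generic contains $x\res\eta$; inductively this adds no $\mu_i$-sequences. Along a continuous sequence cofinal in $\eta'$, make longer and longer initial segments flat, keeping the restrictions to $\eta$ in the generic and leaving the rest unchanged. The previous paragraph handles limits.

Finally, suppose $\cf\eta'=\mu_k$ with $i<k<j$. The set $h^{-1}[i,k)$ has size less than $\mu_k$, so it is bounded by some $\eta''\in(\eta,\eta')$. Apply the case just treated, with $k$ and $\eta''$ in place of $i$ and $\eta$, to make the condition flat on $[\eta'',\eta')$. Then apply induction on $[\eta,\eta'')$.

Thus, over $\R^s_{i,b}$, the flat conditions give the required closed dense set. Taking $\eta=0$ and removing the stages from $b$ shows that $\mathbb F^i_{\eta'}$ adds no $\mu_i$-sequences. This holds for all $i<j$, so $\L_j\res\eta'$ is ${<}\kappa$-distributive. For limit $j$ we use here that the predecessor of $\kappa$ is singular.
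\end{proof}

A $\Delta$-system argument shows that $\L_j$ is $\kappa_j$-c.c. It collapses all cardinals between $\mu_j$ and $\kappa_j$. So in the final model the $\mu_j$ are exactly the regular cardinals below $\aleph_{\ez}$, and every subset of $\mu_j$ lies in $V^s$ for some stage $s<(j,\kappa_j)$. No countable set of ordinals is added.

\section{Good reflection points}\label{good}

\subsection{Correct models}

In this subsection all models are transitive models of ZFC satisfying $\theta^{<\theta}=\theta$.

\begin{definition}
Let $M\subseteq M'$, with $M$ closed under $\theta$-sequences in $M'$. We say that $M$ is \emph{$\theta$-correct in $M'$} if the following holds whenever $g$ is generic over $M'$ for a poset which is $\theta$-strategic in $M$: every subset of $\theta^+\cap\cof(\theta)$ that is stationary in $M[g]$ is stationary in $M'[g]$.
\end{definition}

We use the following properties freely.
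\begin{itemize}
\item Correctness is transitive, and it is preserved when $M'$ is replaced by an intermediate model.
\item $H(\lambda)^M$ is $\theta$-correct in $M$ if $\lambda>\theta$ is inaccessible in $M$.
\item $M$ is $\theta$-correct in each of its $\theta$-strategic extensions. This follows from Fact \ref{standard}(1), since a $\theta$-strategic poset remains so when no $\theta$-sequences are added.
\item If $M$ is $\theta$-correct in $M'$ and $g$ is as in the definition, then $M[g]$ is $\theta$-correct in $M'[g]$. This holds because $\theta$-strategic posets are closed under two-step iteration.
\end{itemize}

\begin{lemma}\label{tail}
Let $s\leq t$ have level $j$, let $1\leq i<j$ and $\theta\leq\mu_i$, and let $K$ be generic for $\R^t_{i,b}$. Then $V^s[K\res s]$ is $\theta$-correct in $V^t[K]$. Moreover, for each even stage $s$ of level $j\geq2$, the set $S_s$ is stationary in $V^{\leq j}$.
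\end{lemma}

\begin{proof}
Split $[s,t)$ at the stages in $b$. The steps at these stages are $\theta$-strategic, and Lemma \ref{closure}(a) applies to the intervals between them.

For the last assertion, take $i=1$, $b=\{s\}$, $t=(j,\kappa_j)$, and let $c$ be generic for $\Col(\omega_1,\mu_j)$. The set $S_s$ is generic over $V^s[K\res s][c][f_s]$ for a countably closed poset. The usual density argument shows that $S_s\cap\cof(\omega)$ is stationary in $V^{s+1}[K\res s][c]$. By $\omega$-correctness it is stationary in $V^{\leq j}[K][c]$.
\end{proof}

\begin{definition}
Let $i\geq1$. A pair $(M,\eta)$ is \emph{$i$-sound} if the following hold.
\begin{enumerate}
\item $M\in V^{\leq i}$ has size $\mu_i$ and is closed under ${<}\mu_i$-sequences.
\item $\eta<\kappa_i$, and $M$ contains the $F^m$ for $m\leq i$ and the sequence of sets $S_u$ for $u<(i,\eta)$.
\item There is a finite set $a$ of even stages of level $i$, called a \emph{witness}, with this property. Whenever $1\leq i'<i$, $\theta\leq\mu_{i'}$, $b\supseteq a$ is an exception set, and $K$ is generic over $V^{\leq i}$ for $\R^{(i,\kappa_i)}_{i',b}$, the model $M[K\res(i,\eta)]$ is $\theta$-correct in $V^{\leq i}[K]$.
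\end{enumerate}
\end{definition}

By transitivity, if $(M[c],\eta)$ is sound, $c$ is generic for a $\mu_i$-closed poset of $M$, and $M$ satisfies (1) and (2), then $(M,\eta)$ is sound. To go in the other direction we use a property which our bookkeeping will guarantee at each completed level $i$:
\begin{enumerate}
\item[$(\dagger)$] If $B\subseteq\mu_i$ and $B\cup\{\mu_i\}$ is $\tau_2$-open, then $B=B_u$ for cofinally many even stages $u$ of level $i$.
\end{enumerate}

\begin{lemma}\label{sound}
Assume $(\dagger)$ at level $i$. Let $(M,\eta)$ be $i$-sound, and let $\mathbb P\in M$ be $\theta$-strategic in $M$ for all $\theta<\mu_i$. In each of the following cases there is an $M$-generic $g\subseteq\mathbb P$ such that $(M[g],\eta)$ is $i$-sound.
\begin{enumerate}
\item $\mathbb P$ has a dense $\mu_i$-closed subset.
\item $\mathbb P$ and $\Q(B)\times\D$ have isomorphic dense subsets, where $B$ is as in $(\dagger)$ and $\D$ is $\mu_i$-closed of size at most $\mu_i$.
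\end{enumerate}
Suppose further that $i\geq2$ and that, in case {\rm(1)}, the dense subset is identified with the tree $\D=\bigcup_{\alpha<\mu_i}\prod_{\zeta<\alpha}(X_\zeta\times X'_\zeta)$. Given $y\in\prod_{\zeta<\mu_i}X_\zeta$, we can choose $g$ so that its first components agree with $y$ on $d_1(S)\cap\mu_i$, for some stationary $S\subseteq\mu_i$.
\end{lemma}

\begin{proof}
Choose an even stage $u>(i,\eta)$ of level $i$ such that all the data lie in $V^u$, with $B_u=B$ in case (2). By Fact \ref{standard}(2), there is a $g$ which is $\mathbb P$-generic over $V^u$ such that
\begin{equation}\label{quot}
V^{u+1}\text{ is a $\theta$-strategic extension of $V^u[g]$ for all $\theta<\mu_i$.}
\end{equation}

For the last assertion, take $B_u=\mu_i$ and factor the step at $u$ as $\Q(\mu_i)\times\D\times\Col(\mu_i,2^{\mu_i})$. Let $g$ be obtained from the $\D$-generic by overwriting its first components with $y$ on $d_1(S_u)$. On pairs of conditions of equal successor length, overwriting is a projection onto $\D$: an extension of the image is matched by continuing the $\Q(\mu_i)$-part with zeros. In the quotient, the second player continues the $\Q(\mu_i)$-part by a zero and the $\D$-part by copying $g$. Her zeros form a club, so there is no overwriting at limit stages of the game and she can always move. Thus \eqref{quot} holds again. The set $S_u$ is stationary by Lemma \ref{tail}.

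Let $a$ be a witness for $M$. We check that $a\cup\{u\}$ is a witness for $M[g]$. Take $b\supseteq a\cup\{u\}$ and $K,\theta$ as in the definition. Then $K\res(u+1)=K\res u$ is mutually generic with the step at $u$. Each model in the list
\[M[g][K\res(i,\eta)],\qquad V^u[g][K\res u],\qquad V^{u+1}[K\res u],\qquad V^{\leq i}[K]\]
is $\theta$-correct in the next. This follows from the soundness of $M$, from \eqref{quot}, and from Lemma \ref{tail}, respectively.
\end{proof}

\subsection{Good embeddings}

\begin{definition}
Let $t$ have level $j>i\geq1$, and let $b$ be an exception set whose stages lie before $t$. An elementary embedding $\pi:N\to H(\chi)^{V^t}$ in $V^t$ is \emph{$(i,b)$-good at $t$} if the following hold.
\begin{enumerate}
\item $N$ is transitive, has size $\mu_i$, and is closed under ${<}\mu_i$-sequences.
\item The critical point $\eta$ satisfies $\pi(\eta)=\kappa_i$. The range of $\pi$ contains $b$, $t$, and the iteration and its generic up to $t$.
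\item There is an $N$-generic filter $r\times v$ on $\pi^{-1}(\R^t_{i,b}\times\T_{i+1,i})$ such that $\pi[r]$ is bounded and $(N[r\times v],\eta)$ is $i$-sound.
\end{enumerate}
We put $\delta_\pi=\sup(\ran\pi\cap\mu_j)$.
\end{definition}

Such a $\pi$ is continuous at ordinals of cofinality less than $\mu_i$, and $\cf\delta_\pi=\mu_i$. If $e$ is a ladder on $\pi^{-1}(\mu_j)$, then $\pi\circ e$ is a ladder on $\delta_\pi$. The lifts of $\pi$ to generic extensions have the same ordinals in their range.

\begin{lemma}\label{extend}
Assume $(\dagger)$ at level $i$.
\begin{enumerate}
\item If $b$ contains no stages, every $x\in H(\chi)^{V^{(i+1,0)}}$ is in the range of an embedding which is $(i,b)$-good at $(i+1,0)$.
\item Let $s,t,b$ be as in Lemma \ref{closure}, and let $\pi$ be $(i,b)$-good at $s$. If $t$, $\mathbb P_{s,t}$ and $p\in\mathbb P_{s,t}$ are in $\ran\pi$, then some $q\leq p$ forces that $\pi$ lifts to an embedding which is $(i,b)$-good at $t$.
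\item Let $s$ be even and let $\pi$ be $(i,b)$-good at $s$. Suppose that $B_s\in\ran\pi$ is $\tau_2$-open, $\delta_\pi\in B_s$, and $p\in\mathbb P_{s,s+1}\cap\ran\pi$. Then some $q\leq p$ forces that $\pi$ lifts to an embedding which is $(i,b\cup\{s\})$-good at $s+1$. If $i\geq2$ and $Y\subseteq\delta_\pi$ is given, $q$ can also force that $f_s^{-1}\{1\}$ agrees with $Y$ on a punctured $\tau_2$-neighborhood of $\delta_\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a condition in $\S_{i+1}$ and an $\S_{i+1}$-name for $x$. The cardinal $\kappa_i$ is supercompact in $V^{(i,0)}$. By Magidor's characterization \cite{Mag1}, that model has an elementary $\pi:H(\bar\chi)\to H(\chi)$, with $\bar\chi<\kappa_i$ inaccessible and critical point $\eta>\mu_i$ sent to $\kappa_i$, whose range contains names for these objects and the other parameters. Since $\pi^{-1}(\L_i)=\L_i\res\eta$, it lifts to
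\[\pi:N=H(\bar\chi)^{V^{(i,\eta)}}\to H(\chi)^{V^{\leq i}}.\]
By Lemma \ref{tail}, $(N,\eta)$ is $i$-sound with empty witness.

Lemmas \ref{scale}(3) and \ref{sound} give a generic $f*v$ for $\pi^{-1}(\S_{i+1}*\T_{i+1,i})$, below the given condition, with $(N[f][v],\eta)$ sound. The function $f$ has domain $\eta$, and $\bigcup v$ is a club of order type $\mu_i$ on which $f$ increases continuously to $\mu_i$. So $f\cup\{(\eta,\mu_i)\}$ is a condition in $\S_{i+1}$. It forces that $\pi$ lifts as required. The assertion follows by density.

(2) Let $r\times v$ witness goodness and put $M=N[r\times v]$. The factorization in Lemma \ref{closure} may be assumed to lie in $\ran\pi$. Let $\bar\E\in N[r]$ be the version there of the closed dense subset of $\E$. By Lemma \ref{sound}, choose an $M$-generic $h\subseteq\bar\E$, below the condition corresponding to $p$, with $(M[h],\eta)$ sound. Rearrange $r*h$ as $g*(r^+\times c)$, generic for $\pi^{-1}(\mathbb P_{s,t}*(\R^t_{i,b}\times\C))$. Removing the closed extension by $c$ shows that $(N[g][r^+\times v],\eta)$ is sound.

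The filter $h$ has size at most $\mu_i$ and is ${<}\mu_i$-directed, so it is generated by a decreasing sequence of length at most $\mu_i$. Below a bound for $\pi[r]$, the embedding lifts to $N[r]$, and the image of this sequence has a lower bound by $\mu_{i+1}$-closure. Hence $\pi[g*(r^+\times c)]$ is bounded. The $\mathbb P_{s,t}$-part of a bound is the required $q$.

(3) Let $\langle\delta_\zeta\mid\zeta<\mu_i\rangle$ be a ladder on $\delta_\pi$ contained in $\ran\pi$, with $\delta_1$ above the lengths of both parts of $p$. Put $B=\{\zeta<\mu_i\mid\delta_\zeta\in B_s\}$. Then $B\cup\{\mu_i\}$ is $\tau_2$-open.

A condition in $\Q(B_s)\cap\ran\pi$ of length $\delta_\zeta$ is determined by its values on the ladder and its restrictions to the gaps. The former form a condition in $\Q(B)$. The latter can be chosen independently, because $\ran\pi$ is closed under ${<}\mu_i$-sequences. So below $p$ the poset $\pi^{-1}(\Q(B_s))$ falls under Lemma \ref{sound}(2). Choose a generic $g_0$ for it which preserves the soundness of $N[r\times v]$.

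The same decomposition presents the preimage of the collapse as a tree of the form in the last part of Lemma \ref{sound}, whose first components are the values on the ladder. Choose a further generic $g_1$ preserving soundness. If $Y$ is given, make these values agree with the characteristic function of $Y$ on $\{\delta_\zeta\mid\zeta\in d_1(S)\cap\mu_i\}$, with $S$ stationary. This set is a punctured $\tau_2$-neighborhood of $\delta_\pi$.

Since $\delta_\pi\in B_s$, the pair $q=(\bigcup\pi[g_0],\bigcup\pi[g_1])$ is a condition. As $\R^{s+1}_{i,b\cup\{s\}}=\R^s_{i,b}$, the filter $r\times v$ witnesses that the lift is good.
\end{proof}

Let $t$ have limit level $j$. For $x\in H(\chi)^{V^t}$ and an exception set $a$ whose stages have level $j$ and lie before $t$, put
\[C^t(a,x)=\{\delta_\pi\mid\pi\text{ is $(i,b)$-good at $t$ for some $i<j$ and $b\supseteq a$, and }x\in\ran\pi\}.\]
These sets are directed under reverse inclusion. At each limit level $i$ we will construct a filter $\F_i$ on $\mu_i$ such that:
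\begin{enumerate}
\item[$(\ddagger)$] $\F_i$ contains all sets $C^s(a,x)$ with $s<(i,\kappa_i)$ of level $i$, and each $\tau_2$-open member of $\F_i$ is a punctured $\tau_2$-neighborhood of $\mu_i$.
\end{enumerate}

\begin{lemma}\label{open}
If $(\ddagger)$ holds at all limit levels below $j$, then $C^t(a,x)$ is $\tau_2$-open.
\end{lemma}

\begin{proof}
Put $C=C^t(a,x)$. We show by induction on $\delta\in C$ that $\delta$ is an interior point. Let $\delta=\delta_\pi$, where $\pi:N\to H(\chi)^{V^t}$ is $(i,b)$-good with $b\supseteq a$ and $x\in\ran\pi$. We may assume that $b$ has no stages of level at most $i$. If $i$ is not a limit, then $\delta$ is $\tau_2$-isolated by Lemma \ref{log}. So suppose $i$ is a limit, and fix a ladder $e$ on $\pi^{-1}(\mu_j)$. By induction and $(\ddagger)$, it suffices to show that $\{\zeta<\mu_i\mid\pi(e(\zeta))\in C\}\in\F_i$.

Let $\eta,r,v$ be as in the definition of goodness, and let $a_0$ be a witness for $M=N[r\times v]$. Choose a stage $s$ of level $i$, after $(i,\eta)$ and $a_0$, with $N,r,v,e\in V^s$. Let $\sigma:N_1\to H(\chi)^{V^s}$ be any $(i',b_1)$-good embedding at $s$ such that $b_1$ contains $a_0$ and all the pairs in $b$, and such that $\ran\sigma$ contains $N,r,v,e,\eta$ and the $\pi$-preimages of $x$, $b$ and the parameters at $t$. The points $\delta_\sigma$ for such $\sigma$ form a member of $\F_i$. Let $\sigma$ have critical point $\eta'$ and witnessing filter $r_1\times v_1$, and put
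\[N'=\sigma^{-1}(N),\qquad\pi'=\pi\circ(\sigma\res N').\]
Then $\delta_{\pi'}=\pi(e(\delta_\sigma))$ and $x\in\ran\pi'$. It remains to show that $\pi'$ is $(i',b')$-good for some $b'\supseteq b$.

Let $b'$ consist of $b$, the coordinates in $b_1$ before $(i,\eta)$, and all pairs $(m,k)$ with $m>i$ a limit and $k\leq i$. It is an exception set in $\ran\pi'$, and
\[\pi^{-1}(\R^t_{i',b'})=\R^{(i,\eta)}_{i',b_1}\times\pi^{-1}(\T_{i+1,i}\times\R^t_{i,b}).\]
Clauses (1) and (2) of goodness pass from $\sigma$ to $\pi'$. Let $r'$ be the product of $\sigma^{-1}(v\times r)$ with the restriction of $r_1$ to the coordinates before $\sigma^{-1}((i,\eta))$. Since $r_1\times v_1$ is generic over $N_1$, which contains $\sigma^{-1}(v\times r)$, the filter $r'\times v_1$ is $N'$-generic.

The image $\pi'[r']$ is bounded in each of the three factors. In the first this holds because $\sigma[r_1]$ is bounded. In the second, the image is a subset of $v$ of size less than $\mu_i$, and so has a lower bound in $v$. In the third, it is a subset of $\pi[r]$.

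Finally we check that $(N'[r'\times v_1],\eta')$ is $i'$-sound. Let $a_1$ be a witness for $N_1[r_1\times v_1]$. Take $i''<i'$, $\theta\leq\mu_{i''}$ and $b_2\supseteq a_1$, let $K$ be generic for $\R^{(i',\kappa_{i'})}_{i'',b_2}$, and put $K'=K\res(i',\eta')$. Then $K'\times v_1\times r_1$ is $N_1$-generic for $\sigma^{-1}(\R^s_{i'',b_3})$, for an exception set $b_3\supseteq a_0$. Explicitly, $b_3$ consists of the part of $b_2$ before $(i',\eta')$, the part of $b_1$ at levels above $i'$, and the pairs $(m,k)$ with $m>i'$ a limit and $k\leq i'$.

In $V^s$, the poset $\R^s_{i'',b_3}$ forces that the extension of $M$ by the part of the generic before $(i,\eta)$ is $\theta$-correct. By the elementarity of $\sigma$, the model $N'[r'\times v_1][K']$ is $\theta$-correct in $N_1[r_1\times v_1][K']$. The latter is $\theta$-correct in $V^{\leq i'}[K]$ by the choice of $a_1$. So $a_1$ is a witness, as required.
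\end{proof}

\section{Filters at successors of singular cardinals}\label{filters}

We now choose $B_s$ and $T_s$ by recursion on the level $j$. Assume that $(\dagger)$ and $(\ddagger)$ hold at earlier levels, and that (A) and (B) hold at all points below $\kappa=\mu_j$. By the chain condition, we can attach a pair $(Z_s,m_s)\in V^s$ to each stage, so that every pair in $(P(\kappa)\times\omega)^{V^{\leq j}}$ occurs at cofinally many even stages and cofinally many odd stages.

If $j$ is not a limit, let $B_s=Z_s$ when $Z_s$ is $\tau_2$-open, and $B_s=\kappa$ otherwise. Then $(\dagger)$ holds. So do (A) and (B) at points of cofinality $\kappa$, since these are $\tau_2$-isolated.

\subsection{Limit levels}

Let $j$ be a limit. Since $j<\ez$, there is a least $n\geq2$ such that $\ell^{n-1}(j)$ is a successor ordinal. Put $j^*=\ell^{n-2}(j)$, which is a limit ordinal. A \emph{tail} is a set $\{\delta<\kappa\mid\rho_m(\delta)>\beta\}$ with $1\leq m<n$ and $\beta<\ell^{m-1}(j)$. A set $Z\subseteq\kappa$ is \emph{rich} if it meets $\rho_{n-1}^{-1}Y$ for every unbounded $Y\subseteq j^*$.

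Along with the iteration we define increasing filters $\F^s\in V^s$ on $\kappa$, all of whose members are rich.
\begin{itemize}
\item At an odd stage, let $T_s=Z_s$ if $Z_s$ is killable, and $T_s=\emptyset$ otherwise.
\item At an even stage, let $B_s=Z_s$ if $Z_s$ is a $\tau_2$-open member of $\F^s$, and $B_s=\kappa$ otherwise.
\item Call an even stage $s$ \emph{active} if $m=m_s$ satisfies $2\leq m\leq n-2$ and $Z_s$ is a $\tau_{m+1}$-open member of $\F^s$. In this case put $A_s=f_s^{-1}\{1\}$, let $W_s$ be the largest $\tau_m$-open subset of $\kappa$ with $W_s\cap d_m(A_s)\subseteq Z_s$, and put $G_s=W_s\cap d_m(A_s)$.
\end{itemize}
Let $\F^t_0$ be generated by the earlier filters, the tails, the sets $C^t(a,x)$, and $G_s$ if $t=s+1$ with $s$ active.

\begin{lemma}\label{rich}
Every member of $\F^t_0$ is rich.
\end{lemma}

\begin{proof}
Fix an unbounded $Y\subseteq j^*$. It is countable, so it lies in the ground model.

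First let $t=(j,0)$. By Lemma \ref{extend}(1),(2) and density, each $C^t(a,x)$ has points of cofinality $\mu_i$ for every $1\leq i<j$. Given $\beta_m<\ell^{m-1}(j)$ for $1\leq m<n$, choose $i_{n-1}\in Y$ above $\beta_{n-1}$, and put $i_m=\beta_m+\omega^{i_{m+1}}$ for smaller $m$. Then $\beta_m<i_m<\ell^{m-1}(j)$. By (A) below $\kappa$, a point $\delta$ of cofinality $\mu_{i_1}$ has $\rho_m(\delta)=i_m$ for each $m$. It therefore lies in the given tails and in $\rho_{n-1}^{-1}Y$.

Next suppose $t$ is a limit stage or the successor of an odd stage. Given a member $Z$ of an earlier filter and an exception set $a$, choose $s<t$ such that $Z\in\F^s$ and the stages in $a$ lie before $s$. Work in $V^s$, and fix $p\in\mathbb P_{s,t}$ and a name $\dot x$. Choose
\[\delta_\pi\in Z\cap\rho_{n-1}^{-1}Y\cap C^s(a,(p,\dot x,t,\mathbb P_{s,t})).\]
By Lemma \ref{extend}(2), some $q\leq p$ forces $\delta_\pi\in C^t(a,\dot x)$. Density finishes this case.

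Finally let $t=s+1$ with $s$ even. Argue in the same way, using $a\setminus\{s\}$ at stage $s$, putting $B_s$ in the range of $\pi$, and choosing $\delta=\delta_\pi$ in $B_s$ as well. Lemma \ref{extend}(3) then applies. If $s$ is active and $m=m_s$, we also choose $\delta$ in $Z_s$ and in the tail $\{\rho_{m+1}>0\}$, and we must force $\delta\in G_s$.

Take a basic neighborhood $O\cap d_m(Y_1)\cap\dots\cap d_m(Y_p)\subseteq Z_s$ of $\delta$, with $O\in\tau_m$ and $p\geq1$. Put $Y^*=\delta\cap\bigcap_ld_m(Y_l)$. Since $\delta$ is not $\tau_{m+1}$-isolated, $\delta\in d_m(Y^*)$. Since each $d_m(Y_l)$ is closed, $O\cap d_m(Y^*)\subseteq Z_s$. By Lemma \ref{extend}(3), we can make $q$ force that $A_s$ agrees with $Y^*$ on $O'\setminus\{\delta\}$, for a $\tau_2$-open set $O'\subseteq\delta+1$ containing $\delta$. As $m\geq2$, the sets $d_m(A_s)$ and $d_m(Y^*)$ then agree on $O'$. Hence $O\cap O'\subseteq W_s$ and $\delta\in G_s$.
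\end{proof}

If $n=2$, put $\F^t=\F^t_0$. Suppose $n\geq3$. Call a proper filter \emph{suitable} if it is generated by the tails together with some $\tau_{n-1}$-open sets. By induction and Lemma \ref{open}, $\F^t_0$ is suitable. Let $\F^t$ be a maximal suitable filter extending it.

Every member of a suitable filter contains a set $O\cap\{\rho_{n-1}>\beta\}$, where $\beta<j^*$ and $O$ is $\tau_{n-1}$-open with points of every rank below $j^*$. Such a set is rich, and it is not $\tau_{n-1}$-discrete. By maximality, every $\tau_{n-1}$-open set or its complement belongs to $\F^t$.

This completes the definition of level $j$. In $V^{\leq j}$, let $\F=\F_j=\bigcup_s\F^s$.

\begin{lemma}\label{reflect}
Every club in $\kappa$ belongs to $\F$. If $T\subseteq\kappa$ is stationary, then $d_1(T)\cap\kappa\in\F$.
\end{lemma}

\begin{proof}
A club $D$ contains $C^s(\emptyset,D)$. For the second assertion we may assume that $T$ consists of limit ordinals. Take an odd stage $s$ with $Z_s=T$. Then $T$ is not killable in $V^s$. So $T$ is stationary in an extension by some $\R^s_{i_0,a}\times\Col(\mu_{i_0+1},\kappa)$. There $\cf\kappa=\mu_{i_0}^+$, so $T\cap\cof(\theta)$ is stationary for some $\theta\leq\mu_{i_0}$. Assume $T\subseteq\cof(\theta)$.

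By Fact \ref{standard}(1), $T$ remains stationary after further forcing with $\Col(\theta^+,\kappa)$. By homogeneity,
\begin{equation}\label{survive}
\R^s_{i_0,a}\times\Col(\theta^+,\kappa)\text{ forces that $T$ is stationary.}
\end{equation}
This persists when $\R^s_{i_0,a}$ is replaced by a factor. Increasing $i_0$, we may therefore assume that the stages in $a$ have level $j$ and lie before $s$.

Let $\pi$ be $(i,b)$-good at $s$, with $i>i_0$, $b\supseteq a$ and $(T,a)\in\ran\pi$. The points $\delta_\pi$ for such $\pi$ form a member of $\F$, so it suffices to show that $T$ is stationary in $\delta_\pi$. Let $a_0$ be a witness for $M=N[r\times v]$, and let $K$ be generic for $\R^{(i,\kappa_i)}_{i_0,a\cup a_0}$. Then $M'=M[K\res(i,\eta)]$ is an extension of $N$ by the preimage of a factor of $\R^s_{i_0,a}$.

Put $\bar\kappa=\pi^{-1}(\kappa)$, and let $c$ be generic for $\Col(\theta^+,\bar\kappa)$ over $V^{\leq i}[K]$. By \eqref{survive} and elementarity, $\pi^{-1}(T)$ is stationary in $M'[c]$, where $\bar\kappa$ has cofinality $\theta^+$. By correctness it is stationary in $V^{\leq i}[K][c]$, and hence in $V^{\leq i}$ and in $V^s$. The continuity of $\pi$ shows that $T$ is stationary in $\delta_\pi$.
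\end{proof}

\begin{theorem}\label{level}
At level $j$, properties $(\dagger)$ and $(\ddagger)$ hold. Properties {\rm(A)} and {\rm(B)} hold at every point of cofinality $\kappa$.
\end{theorem}

\begin{proof}
Consider the following statements about subsets of $\kappa$.
\begin{enumerate}
\item[(i)$_m$] Every punctured $\tau_m$-neighborhood of $\kappa$ belongs to $\F$.
\item[(ii)$_m$] For all $A$, $\kappa\in d_m(A)$ if and only if $d_m(A)\cap\kappa\in\F$.
\item[(iii)$_m$] Every $\tau_m$-open member of $\F$ is a punctured $\tau_m$-neighborhood of $\kappa$.
\end{enumerate}
We prove (i)$_m$ for $1\leq m\leq n$, (ii)$_m$ for $1\leq m<n$, and (iii)$_m$ for $m=2$ and for $2\leq m<n$.

Lemma \ref{reflect} gives (i)$_1$ and the forward direction of (ii)$_1$. For any $m$, the backward direction of (ii)$_m$ follows from (i)$_m$, because $d_m(d_m(A))\subseteq d_m(A)$. Also (i)$_m$ and (ii)$_m$ imply (i)$_{m+1}$, by the description of a base for $\tau_{m+1}$. For (iii)$_2$, a $\tau_2$-open $B\in\F$ equals some $B_s$. Then $S_s$ is stationary by Lemma \ref{tail}, and $d_1(S_s)\cap\kappa\subseteq B$.

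Let $2\leq m<n$ and assume (iii)$_m$. To prove the forward direction of (ii)$_m$, suppose $d_m(A)\cap\kappa\notin\F$. By maximality, the open set $B=\kappa\setminus d_m(A)$ is in $\F$. The set $B\setminus A$ is also $\tau_m$-open. If it were not in $\F$, then $A\cap B$ would be in $\F$. This is impossible, since $A\cap B$ is $\tau_m$-discrete and hence $\tau_{n-1}$-discrete. So (iii)$_m$ applies to $B\setminus A$, and $\kappa\notin d_m(A)$.

Now suppose $2\leq m\leq n-2$, and assume (ii)$_m$ and (iii)$_m$. A $\tau_{m+1}$-open $B\in\F$ equals $Z_s$ for an active $s$ with $m_s=m$. Then $W_s\cap d_m(A_s)\in\F$. By (iii)$_m$, $W_s$ is a punctured $\tau_m$-neighborhood of $\kappa$, and by (ii)$_m$, $\kappa\in d_m(A_s)$. Since $W_s\cap d_m(A_s)\subseteq B$, we obtain (iii)$_{m+1}$.

Property $(\dagger)$ follows from (i)$_2$ and the bookkeeping, and $(\ddagger)$ follows from (iii)$_2$. By (i)$_n$ and richness,
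\begin{equation}\label{top}
\kappa\in d_n(\rho_{n-1}^{-1}Y)\quad\text{for every unbounded }Y\subseteq j^*.
\end{equation}
For $m<n$, the tails and (i)$_m$ give $\rho_m(\kappa)\geq\ell^{m-1}(j)$. Write $\ell(j^*)=\gamma+1$, and apply \eqref{top} to $Y=\{\xi<j^*\mid\ell(\xi)\geq\gamma\}$. This gives $\rho_n(\kappa)\geq\gamma+1$. Now Lemma \ref{log} shows, by induction on $m$, that $\rho_m(\kappa)=\ell^{m-1}(j)$ for all $m\geq1$. This is (A) at $\kappa$. The only $m\geq2$ for which $\rho_m(\kappa)$ is a successor is $n$, so \eqref{top} is (B) at $\kappa$. Ladders transfer both properties to all points of cofinality $\kappa$.
\end{proof}

\subsection{The partitions}

It remains to extract (C) from the functions $F^j$.

\begin{proposition}\label{partition}
Property {\rm(C)} holds in the final model.
\end{proposition}

\begin{proof}
Assume $j_1=\beta$ and put $\nu=\mu_\beta$. Consider maps $g$ from an ordinal to $\{1,\dots,r\}$. Call $g$ \emph{tidy} if for every $\alpha$ in its domain with $\omega<\cf\alpha\leq\nu$, we have $\rho_1(\alpha)\leq j_{g(\alpha)}$, and $g$ takes the value $g(\alpha)$ on a club in $\alpha$. The fibers of a tidy map, restricted to $\{\rho_1\leq\beta\}$, are $\tau_1$-open.

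We first find a tidy $g^*$ on $\nu^+$ such that $\{\alpha\mid g^*(\alpha)=l,\ \rho_1(\alpha)=j_l\}$ is stationary for each $l$. If $\beta=0$, split $\omega_1$ into $r$ stationary sets. Otherwise define $h$ on $\nu\cdot\omega$ to be $l$ on the interval $(\nu\cdot l,\nu\cdot l+\mu_{j_l}]$ for $1\leq l\leq r$, and $1$ elsewhere. Then $h$ is tidy, and hence so is $g^*=h\circ F^{\beta+1}_\beta$. The required sets are stationary in $V^{(\beta+1,0)}$ by Lemma \ref{scale}(2). They remain so because $\L_{\beta+1}$ is a projection of a $\nu^+$-closed poset, by Lemma \ref{closure}(a) with $i=\beta$.

By recursion on $j>\beta$ we define a tidy $g^j$ on $\mu_j$ with the following property: for every $\delta\leq\mu_j$ of cofinality $\nu^+$ and every ladder $e$ on $\delta$, the maps $g^j\circ e$ and $g^*$ agree on a club. Start with $g^{\beta+1}=g^*$. For larger $j$, extend each earlier $g^k$ periodically to $\mu_k\cdot\omega$. Fix an ultrafilter on $I_j$ containing its final segments, and let $g^j(\alpha)$ be the limit of $g^k(F^j_k(\alpha))$ along it.

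Suppose $\omega<\cf\delta\leq\nu^+$. For all large $k\in I_j$, the function $F^j_k$ maps a club in $\delta$ continuously onto a club in $F^j_k(\delta)$. Pull back the clubs given by the induction hypothesis at the points $F^j_k(\delta)$, and intersect these countably many clubs. This proves tidiness at $\delta$ if $\cf\delta\leq\nu$, and agreement with $g^*$ if $\cf\delta=\nu^+$.

Thus each set $\{\alpha\mid g^j(\alpha)=l,\ \rho_1(\alpha)=j_l\}$ is stationary in every $\delta\leq\mu_j$ of cofinality $\nu^+$. It is also stationary in every $\delta\leq\mu_j$ of larger cofinality, since the points of cofinality $\nu^+$ are stationary there. Finally, $\aleph_{\ez}$ is the ordered sum of the ordinals $\mu_j+1$ for $\beta<j<\ez$, and no point of uncountable cofinality is a limit of infinitely many summands. Concatenating the maps $g^j$ gives the partition.
\end{proof}

\begin{theorem}\label{main}
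Suppose there is an increasing sequence of supercompact cardinals of length $\ez$ with an inaccessible cardinal above it. Then there is a forcing extension in which, for every ordinal $\Omega$:
\begin{enumerate}
\item for $1\leq n<\omega$, $\GLP_{n+1}$ is complete on $\Omega$ if and only if $\Omega\geq\aleph_{t_n}$;
\item $\GLP$ is complete on $\Omega$ if and only if $\Omega\geq\aleph_{\ez}$.
\end{enumerate}
\end{theorem}

\begin{proof}
No subsets of $\mu_j$ are added after level $j$. So (A) and (B) hold in the final model by Theorem \ref{level}, and (C) holds by Proposition \ref{partition}. Theorem \ref{complete} and Proposition \ref{lower} give (1). Since each formula has finitely many modalities, (2) follows.
\end{proof}

Cutting the extension at its least inaccessible cardinal gives the following.

\begin{corollary}
Relative to the same hypothesis, it is consistent that there are no inaccessible cardinals and $\GLP$ is complete for the derived topologies on the ordinals.
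\end{corollary}

\section{Questions and ideas}

If $\GLP_3$ is complete on $\aleph_{\omega^\omega}$, then stationary reflection holds at the successor of some singular cardinal $\lambda$, and so $\square_\lambda$ fails. Substantial large cardinals are therefore needed, but probably fewer than we have used.

\begin{question}
What is the consistency strength of the completeness of $\GLP$ on $\aleph_{\ez}$?
\end{question}

Our treatment of $\tau_{m+1}$ relies on $m$ being finite. The filters $\F_j$ are not countably complete, so they give no uniform bound on the topologies in which different points have their neighborhoods.

\begin{question}
For which transfinite $\xi$ can a successor cardinal be non-isolated in Bagaria's topology $\tau_\xi$? Which transfinite extensions of $\GLP$ can be complete on an ordinal below the first weakly inaccessible cardinal?
\end{question}

The argument of Section \ref{criterion} uses little about ordinals beyond (A)--(C), which suggests looking for analogues of these properties in the setting of \cite{CLZ}.

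\begin{question}
Can $\GLP$ be complete for the two-cardinal derived topologies on $P_\kappa\lambda$, with $\lambda>\kappa$, when there are no weakly compact cardinals?
\end{question}

\end{document}
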